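\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\title{Exact Ramsey Numbers for Multiple Copies\\ in Any Number of Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1975 Burr, Erd\H{o}s and Spencer proved that the two-colour Ramsey number of $n$ disjoint copies of a graph $H$ is eventually a linear function of $n$. Buci\'c and Sudakov later showed that exponentially many copies suffice. With four or more colours only an asymptotic formula has been available for general $H$. We prove an exact result for every number of colours and every uniformity. For arbitrary hypergraphs $G_1,\dots,G_q$ with components of bounded size, the Ramsey number $r(G_1,\dots,G_q)$ is attained by a blow-up of a colouring of bounded size. It is therefore given by one of finitely many computable linear formulas in the numbers of components of each kind. In particular, the $q$-colour Ramsey number of $nH$ is eventually the sum of a linear and a periodic function. When $H$ is a graph on $k$ vertices, we show that this happens as soon as $n\ge 2^{k^{O_q(1)}}$.
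\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_q$ be $u$-uniform hypergraphs, or \emph{$u$-graphs} for short. By Ramsey's theorem, every $q$-colouring of the edges of a large enough complete $u$-graph contains, for some $i$, a copy of $G_i$ in colour $i$. The least number of vertices that forces this is the \emph{Ramsey number} $r(G_1,\dots,G_q)$, written $r_q(G)$ when all the $G_i$ equal $G$. A colouring on one vertex fewer with no such copy is called \emph{critical}. Exact Ramsey numbers are rare even for graphs and two colours, and they are much rarer when there are more colours or the uniformity is higher.

One of the oldest general exact results concerns $nH$, the union of $n$ vertex disjoint copies of $H$. We write $\alpha(H)$ for the independence number.

\begin{thm}[\cite{BES,BS}]\label{thm:old}
There is $C>0$ such that every $k$-vertex graph $H$ without isolated vertices satisfies $r_2(nH)=(2k-\alpha(H))n+c$ for some $c=c(H)$ and all $n\ge 2^{Ck}$.
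\end{thm}

The formula is due to Burr, Erd\H{o}s and Spencer \cite{BES}, who also considered two-coloured hypergraphs. Burr \cite{Burr1,Burr2} described the critical colourings and treated large unions of several different graphs. The exponential threshold was proved by Buci\'c and Sudakov \cite{BS}, who noted that a subexponential one is impossible. Sulser and Truji\'c \cite{ST} lowered it for sparse $H$.

All of this is about two colours. With more colours the classical exact results are those of Cockayne and Lorimer \cite{CL} for matchings and of Alon, Frankl and Lov\'asz \cite{AFL} for hypergraph matchings. General graphs were taken up only recently. Freschi, Martin and Treglown \cite{FMT} determined $r_q(nH)$ up to an additive constant when $q=3$ and when $\chi(H)\ge q$. Liu, Turevskii, Wang and Yan \cite{LTWY} showed that for every graph $H$ and every $q$, the limit of $r_q(nH)/n$ is given by finitely many linear programs. As far as we know, for general $H$ and $q\ge4$ the error term was not known to be bounded.

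Our main result is an exact formula. It holds for any number of colours and any uniformity, and it allows each $G_i$ to be an arbitrary mixture of small components. Nothing is assumed about the sizes of the $G_i$ or about how they compare.

\begin{thm}\label{thm:formula}
Fix $q,u,k$ and let $F_1,\dots,F_d$ be the connected $u$-graphs with at most $k$ vertices. The set $\N^{qd}$ has a partition into finitely many regions, each defined by linear inequalities and congruences, such that on each region
\[
r\Big(\bigsqcup_a n_{1a}F_a,\ \dots,\ \bigsqcup_a n_{qa}F_a\Big)
\]
is an affine function of $(n_{ia})$ with rational coefficients. The regions and the functions can be computed from $q,u,k$. In particular, for every $u$-graph $H$ there are a rational $\beta$ and a periodic function $c$ such that $r_q(nH)=\beta n+c(n)$ for all large $n$.
\end{thm}

We deduce this from a structural statement. A \emph{template} $\tau$ with $m$ parts is a $q$-colouring of the $u$-element multisets from $[m]$. For $x\in\N^m$, the \emph{blow-up} $\tau[x]$ is the complete $u$-graph with parts of sizes $x_1,\dots,x_m$ in which each edge has the colour of the multiset of parts containing its vertices.

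\begin{thm}\label{thm:structure}
There is a computable function $M(q,u,k)$ with the following property. If all components of the $u$-graphs $G_1,\dots,G_q$ have at most $k$ vertices, then some critical colouring for $G_1,\dots,G_q$ is a blow-up of a template with at most $M(q,u,k)$ parts.
\end{thm}

Both theorems also hold for acyclic digraphs in $q$-coloured tournaments, a setting proposed in \cite{BS}.

The function $M$ that we obtain grows very quickly. Our second result shows, by a separate argument, that for copies of a graph the eventual formula takes over almost as early as it does with two colours.

\begin{thm}\label{thm:threshold}
For every $q\ge2$ there is $C>0$ such that for every $k$-vertex graph $H$ without isolated vertices there are a rational $\beta$ and a periodic function $c$ with
\[
r_q(nH)=\beta n+c(n)\qquad\text{for all } n\ge 2^{k^{C}}.
\]
\end{thm}

Both arguments build on the \emph{ties} of \cite{BES,BS}, which are small sets that can be used efficiently in more than one colour. The gadgets of \cite{FMT} and the linear programs of \cite{LTWY} are the closest multicolour precedents. The main new ingredient is the tiling lemma of Section~\ref{sec:tiling}. It turns a fractional statement about blow-ups into a tiling that misses only boundedly many points.

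\section{Preliminaries}

We let $\N$ contain $0$, write $\R_+$ for the non-negative reals and write $|x|$ for the $\ell_1$-norm of a vector. All cones are convex and contain $0$. Given disjoint sets $A_1,\dots,A_m$, the \emph{profile} of a set $S$ is the vector $(|S\cap A_1|,\dots,|S\cap A_m|)$. Every constant whose existence we assert is computable from the parameters it depends on.

We use the product Ramsey theorem (see \cite{GRS}) in the following form.

\begin{lem}\label{lem:ramsey}
For all $m,k,h,b$ there is $R$ such that the following holds. If $A_1,\dots,A_m$ are disjoint sets of size at least $R$ and the subsets of their union of size at most $k$ are $h$-coloured, then the $A_c$ can be shrunk to size $b$ so that the colour of a subset depends only on its profile.
\end{lem}

The next lemma bounds the number of parts we need to look at. The case $q=0$ is allowed.

\begin{lem}\label{lem:cara}
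Let $x\in\R_+^m$ lie in none of the closed cones $K_1,\dots,K_q$, and let $\ell_1,\dots,\ell_t$ be linear functionals. Then some $x'\in\R_+^m$ with at most $q+t$ non-zero coordinates lies in none of the cones and has $\ell_j(x')=\ell_j(x)$ for all $j$.
\end{lem}

\begin{proof}
For each $i$ take a functional that is non-negative on $K_i$ and negative at $x$. Together with the $\ell_j$ these define a linear map to $\R^{q+t}$. By Carath\'eodory's theorem, the image of $x$ is a non-negative combination of the images of at most $q+t$ unit vectors.
\end{proof}

A \emph{schedule of length $L$} for a multiset of words gives every occurrence of a letter a time in $[L]$. Times must strictly increase along each word, and different occurrences of the same letter must get different times. The first step in the following proof is a simple case of known results on job shop scheduling, see \cite{Sev}. The second step removes all idle time.

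\begin{lem}\label{lem:schedule}
For all $k,s$ there is $z_0\ge1$ with the following property. Consider a multiset of words of length at most $k$ over an alphabet of at most $s$ letters. If every letter occurs exactly $L$ times, begins at least $z_0$ words and ends at least $z_0$ words, then there is a schedule of length $L$.
\end{lem}

\begin{proof}
Let $M$ be the total length of all distinct words of length at most $k$ over $[s]$, and let $C=k(M+1)$.

We first show that any multiset in which each letter occurs at most $L'$ times has a schedule of length $L'+C$. If a word has $y$ copies, give the $p$-th letter of its $h$-th copy the release time $hL'/y+(p-1)(M+1)$. Let $a_1\le a_2\le\dots$ be the release times of one letter. An interval of length $\ell$ contains at most $\ell+M$ of them. Assign the times $\sigma_1=\lceil a_1\rceil$ and $\sigma_h=\max(\lceil a_h\rceil,\sigma_{h-1}+1)$. Then $\sigma_h=\lceil a_g\rceil+h-g$ for some $g\le h$, and $h-g+1\le a_h-a_g+M$. Hence $a_h\le\sigma_h\le a_h+M$. So times increase along each word and are at most $L'+C$.

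Now put $C'=2M+C$ and $z_0=2(C'+M)$. Divide the copies of each word as evenly as possible into two halves. In each half, every letter occurs $L/2\pm M$ times, begins at least $C'$ words and ends at least $C'$ words. Delete each letter from the end of $C'$ words of the first half and from the beginning of $C'$ words of the second half. Let $L_1=\lfloor L/2\rfloor+M-C'+C\le L/2$. By the previous paragraph we can schedule the shortened first half in $[1,L_1]$ and the shortened second half in $[L-L_1+1,L]$.

For each letter exactly $2C'$ times in $[L]$ are unused, and each of the two intervals contains at most $2M+C=C'$ of them. Thus the earliest $C'$ unused times precede the second interval, and we give them to the deleted first letters. The latest $C'$ follow the first interval, and we give them to the deleted last letters.
\end{proof}

The last two lemmas are needed only for Theorem~\ref{thm:threshold}. Write $\nu$ and $\nu^*$ for the matching number and the fractional matching number of a hypergraph. The next proof averages fractional matchings of random subsets, as in \cite{AFHRRS}, and then applies the nibble \cite{FR,Kahn}. We include it because we need the dependence on $k$.

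\begin{lem}\label{lem:sample}
There is $C_0$ such that the following holds for $k\ge2$ and $0<\eps\le 1/2$. Let $\mathcal H$ be a $k$-graph on $N$ vertices, and let $U$ be a uniformly random set of $M$ vertices, where $1\le M\le e^{-C_0k/\eps}N$. Then
\[
\nu^*(\mathcal H[U])/M\le \nu(\mathcal H)/N+4\eps
\]
with probability at least $1-1/(\eps^2M)$.
\end{lem}

\begin{proof}
The \emph{load} of a vertex or a pair is the total weight of the edges containing it. Let $y$ be any fractional matching with pair loads at most $\delta\le 1/(2k)$, and let $\lambda_v$ be the load of $v$. Put $\theta=\eps/k$ and perform the following round.

Take independent Poisson variables, of mean $\theta y_e$ for each edge $e$ and of mean $\theta(1-\lambda_v)$ for each vertex $v$. Select $e$ if its variable is $1$ and the variables of all other edges meeting $e$ vanish. The selected edges form a matching of expected size at least $\theta e^{-\eps}|y|$. A vertex \emph{survives} if its own variable and those of all edges containing it vanish. By inclusion--exclusion, a given set of $j$ vertices survives with probability between $e^{-\theta j}$ and $\exp(-\theta j+\theta\delta\binom j2)$.

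Give each edge whose vertices all survive the weight $e^{(k-1)\theta}y_e$, discard the other edges, and let $L_v$ be the new load of $v$. Condition on $v$ surviving. Then $\E L_v\ge\lambda_v$. Treating separately the pairs of edges that meet only in $v$, we get
\[
\E L_v^2\le \lambda_v^2e^{2k\delta}+e^2k\delta\le\lambda_v^2+12k\delta .
\]
So $\E|L_v-\lambda_v|\le 4\sqrt{k\delta}$. After reducing weights at overloaded vertices, we have a fractional matching on the survivors. Its pair loads are at most $e^{\eps}\delta$ and its expected size is at least $e^{-\theta}|y|-4N\sqrt{k\delta}$.

Suppose that $\delta\le e^{-C_0k/\eps}$ and run $T=\lceil k/\eps^2\rceil$ rounds. If $C_0$ is large, this gives
\[
\nu(\mathcal H)\ge e^{-\eps}(1-e^{-\theta T})|y|-4T^2N\sqrt{ke^{\eps T}\delta}\ge |y|-3\eps N .
\]
Apply this with $y=(N/M)\,\E y^U$, where $y^U$ is a maximum fractional matching of $\mathcal H[U]$. This $y$ is a fractional matching with pair loads at most $M/N$. Hence $\E\nu^*(\mathcal H[U])/M\le\nu(\mathcal H)/N+3\eps$. Exchanging one vertex of $U$ changes $\nu^*$ by at most $1$, so exposing $U$ vertex by vertex shows that the variance is at most $M$. Chebyshev's inequality completes the proof.
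\end{proof}

\begin{lem}\label{lem:box}
Fix $q$. For $m\le q+1$, $B\ge2$ and $0<\gamma\le1/2$ there is $\gamma'\ge\gamma^{B^{O_q(1)}}$ with the following property. Given disjoint sets of size at least $1/\gamma'$ in a $q$-coloured complete graph, $m$ in number, we can find subsets $X_1,\dots,X_m$ of relative size at least $\gamma'$ and colours $c_1,\dots,c_m$ for which the following holds.

Let $\cF\subseteq X_1\times\dots\times X_m$ have density at least $\gamma$, and let $Q_j$ consist of $B$ independent random vertices of $X_j$. Then with probability at least $\gamma'$, each $Q_j$ is a $B$-clique of colour $c_j$ and $Q_1\times\dots\times Q_m\subseteq\cF$.
\end{lem}

\begin{proof}
Let $R=q^{qB}\ge r_q(K_B)$, and for $0<\eta<1$ put $\theta(\eta)=\eta^{qB}R^{-B}/q$. We claim that every set $X$ with $|X|\ge\eta^{-q}R$ has a subset $X'$ with $|X'|\ge\eta^q|X|$, and a colour $c$, such that every $S\subseteq X'$ with $|S|\ge\eta|X'|$ contains at least $\theta(\eta)|S|^B$ ordered $B$-cliques of colour $c$.

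Otherwise there are sets $X=S_0\supseteq\dots\supseteq S_q$ with $|S_i|\ge\eta|S_{i-1}|$ such that $S_i$ has fewer than $\theta(\eta)|S_i|^B$ ordered $B$-cliques of colour $i$. Then $S_q$ has fewer than $(|S_q|/R)^B$ monochromatic $B$-cliques. But each of its $R$-subsets contains one, so it has at least $\binom{|S_q|}{B}/\binom RB\ge(|S_q|/R)^B$.

Set $\gamma_0=\gamma$, $\eta_j=\gamma_{j-1}/2$ and $\gamma_j=\theta(\eta_j)\eta_j^{B+1}$. Obtain $X_j$ and $c_j$ from the claim with $\eta=\eta_j$. Now replace the coordinates of $\cF$ by ordered cliques, one coordinate at a time. If the density before step $j$ is at least $\gamma_{j-1}$, then at least an $\eta_j$ fraction of the fibres in direction $j$ have density at least $\eta_j$. So the density after step $j$ is at least $\gamma_j$. Taking $\gamma'=\gamma_m$ satisfies all the requirements.
\end{proof}

\section{A tiling lemma}\label{sec:tiling}

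Our induction will treat tiles as new points, so we work in an abstract setting. A \emph{system} with \emph{tile size} $k$ consists of a finite set $V$ of points, each carrying a label from $[t]$, and families $\cT_1,\dots,\cT_q$ of non-empty subsets of $V$ of size at most $k$. The members of $\cT_i$ are the \emph{$i$-tiles}. A set is \emph{$i$-tileable} if it is a disjoint union of $i$-tiles. The \emph{label vector} of a set counts its points of each label.

Let $A=(A_1,\dots,A_m)$ be a tuple of disjoint sets, each consisting of at least $k$ points of one label, and let $E$ be disjoint from them. We call $A$ \emph{homogeneous over $E$} if, for each $i$, whether a set $S\subseteq E\cup A_1\cup\dots\cup A_m$ is an $i$-tile depends only on $S\cap E$ and the profile of $S$. In that case, for $x\in\N^m$, the \emph{blow-up} $E\cup A[x]$ is the system obtained by replacing each $A_c$ by $x_c$ points of the same label. Its $i$-tiles are the sets that have the same intersection with $E$ and the same profile as an $i$-tile in $E\cup A_1\cup\dots\cup A_m$. We omit $E$ when it is empty.

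For homogeneous $A$, let $K_i(A)\subseteq\R_+^m$ be the cone generated by the profiles of the $i$-tiles inside $A_1\cup\dots\cup A_m$. So $x\in K_i(A)$ means that a blow-up with weights $x$ has a perfect fractional $i$-tiling. Shrinking the $A_c$ to sizes at least $k$ does not change these cones. Deleting some of the $A_c$ intersects them with a coordinate subspace.

Given $b\ge k$ and a cone $P\subseteq\R_+^t$, the system is \emph{$(b,P)$-covering} if the following holds for every homogeneous $A$ whose sets have size at least $b$. Every $x\in\R_+^m$ whose vector of total weights by label belongs to $P$ lies in some $K_i(A)$. When there is one label and $P=\R_+$ we just say \emph{$b$-covering}. Here is the result of this section.

\begin{lem}\label{lem:tiling}
For all $q\ge0$ and all $k,b$ there is $C$ such that in every $b$-covering system with $q$ families, tile size $k$ and more than $C$ points, there is for some $i$ an $i$-tileable set missing at most $C$ points.
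\end{lem}

The idea is to take a largest $q$-tileable set and contract its tiles. If many points remain uncovered, then the last family is of no use in the contracted system, and we can induct on $q$. The work lies in showing that the contracted system is still covering.

Let $\Pi$ be a collection of disjoint non-empty subsets of $V$ of size at most $s$, which we call \emph{pieces}. Fix a linear order on $\Pi$ and number the points of each piece $1,2,\dots$. The \emph{type} of a piece is the sequence of labels of its points. The \emph{derived system} with tile size $k'$ has the pieces as its points. A non-empty set of at most $k'$ pieces is an $i$-tile in it if their union is $i$-tileable.

Let $A=(A_1,\dots,A_m)$ be a tuple of disjoint classes of pieces, where the pieces in $A_c$ have a common type and size $s_c$. Let $E$ be a set of points outside these pieces. A set $S$ of points from $E$ and these pieces is \emph{thin} if it has at most one point in each piece. Its \emph{$c$-th word} lists the numbers of its points in pieces of $A_c$, in the order of the pieces. We call $A$ \emph{canonical over $E$} if, for each $i$, whether a thin set $S$ is an $i$-tile depends only on $S\cap E$ and the $m$ words of $S$. By Lemma~\ref{lem:ramsey}, sufficiently large classes can be shrunk to a canonical tuple.

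The dependence on order cannot be removed, because the first points and the second points of the pieces may form a half graph. We therefore compare $A$ with a homogeneous tuple $A^*$, its \emph{unfolding}. Choose $3s_c$ successive runs of at least $k$ pieces in each $A_c$. For $j\in[s_c]$, from each of the runs numbered $j$, $s_c+j$ and $3s_c+1-j$, take the set of $j$-th points of its pieces. The sets obtained in this way form $A^*$. Every subset of their union is thin, and its words are determined by its profile. Hence $A^*$ is homogeneous over $E$. Its cones and blow-ups do not depend on the choice of runs.

Put $D=2(4k)^s$. For $z\in\R_+^m$, let $W(z)$ be the weighting of $A^*$ that gives the three sets just described the weights
\[
(4k)^jz_c,\qquad \big(D-2(4k)^j\big)z_c,\qquad (4k)^jz_c .
\]
The map $W$ is linear, and the $j$-th points of class $c$ have total weight $Dz_c$. Let $z_0=z_0(k,s)$ be given by Lemma~\ref{lem:schedule}.

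\begin{lem}\label{lem:fold}
For all $k,s,m$ there is $k'\ge3sk$ such that the following hold whenever $A$ is canonical over $E$ and has at most $m$ classes, each of size at least $3sk$.
\begin{enumerate}
\item[(a)] Let $z$ be an integer vector whose coordinates are each $0$ or at least $z_0$. If $E\cup A^*[W(z)]$ is $i$-tileable, then so is the union of $E$ with any $Dz_c$ pieces from each $A_c$.
\item[(b)] Suppose $A$ is also homogeneous in the derived system with tile size $k'$. If $z\ge0$ is a real vector with $W(z)\in K_i(A^*)$, then $z\in K_i(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an $i$-tiling of the blow-up. Each tile has $m$ words, which are read off from its profile. Fix $c$ with $z_c>0$. Every letter $j\in[s_c]$ occurs exactly $Dz_c$ times in the $c$-th words of the tiles.

The first $j-1$ parts of class $c$ have at most $2(4k)^{j-1}z_c$ points in total. The tiles meeting them therefore cover at most half of the $j$-th part. Every other tile meeting the $j$-th part has a $c$-th word that begins with $j$, and there are at least $(4k)^jz_c/(2k)\ge z_0$ such tiles. Symmetrically, at least $z_0$ of the words end with $j$.

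So Lemma~\ref{lem:schedule} gives a schedule of length $Dz_c$. Send an occurrence of $j$ at time $h$ to the $j$-th point of the $h$-th chosen piece of $A_c$. Do this for every $c$, keeping $E$ fixed. Each tile is sent to a thin set with the same words and the same intersection with $E$, hence to an $i$-tile. These tiles partition the required set.

(b) The set $\{z\ge0: W(z)\in K_i(A^*)\}$ is a rational polyhedral cone, so it has finitely many rational generators. Scale each generator $z$ so that it is as in (a) and $W(z)$ is a sum of profiles of $i$-tiles. Then $A^*[W(z)]$ is $i$-tileable. These choices depend only on the $s_c$ and on the set of profiles of $i$-tiles, for which there are finitely many possibilities given $k,s,m$. We may thus choose $k'\ge D|z|$ for all generators that can arise. By (a) with $E=\emptyset$, each $Dz$ is the profile of an $i$-tile of the derived system.
\end{proof}

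\begin{lem}\label{lem:derived}
For all $q,k,t,b,s$ there are $k'$ and $b'$ with the following property. Consider a $(b,P)$-covering system with $q$ families, tile size $k$ and $t$ labels, and pieces of size at most $s$ whose label vectors lie in $P$. Then the derived system with tile size $k'$, in which all pieces have the same label, is $b'$-covering.
\end{lem}

\begin{proof}
Take $k'$ from Lemma~\ref{lem:fold} with $m=q+1$. Suppose $A$ is homogeneous in the derived system, has classes of size at least $b'$, and $z$ lies in no $K_i(A)$. By Lemma~\ref{lem:cara} we may assume there are at most $q+1$ classes. If $b'$ is large, we can shrink them to a canonical tuple with classes of size at least $\max(k',3sb)$. Unfold it with runs of length $b$.

The vector of total weights by label of $W(z)$ is a non-negative combination of label vectors of pieces, so it lies in $P$. Hence $W(z)\in K_i(A^*)$ for some $i$. By Lemma~\ref{lem:fold}(b) we get $z\in K_i(A)$, a contradiction.
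\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
We induct on $q$. If $q=0$, the covering condition says that no set of size $b$ is homogeneous, so $|V|<b$.

Let $q\ge1$. Fix a largest $q$-tileable set and a $q$-tiling of it, and let $L$ be the set of uncovered points. Take as pieces these tiles and the singletons of $L$. By Lemma~\ref{lem:derived}, the derived system with tile size $k'$ is $b'$-covering. Choose $b''$ so that any $q+1$ or fewer disjoint classes of $b''$ pieces can be shrunk to a homogeneous tuple with classes of size $b'$. If $|L|<(q+1)b''$ we are done, so assume otherwise.

We claim that the first $q-1$ families of the derived system form a $b''$-covering system. Suppose instead that $A$ is homogeneous for these families, has classes of size at least $b''$, and that $x$ lies in none of its $q-1$ cones. By Lemma~\ref{lem:cara} we may assume that $A$ has at most $q$ classes, each of size exactly $b''$. Add a further class of $b''$ singletons from $L$. Shrink to a tuple $A'$ with classes of size $b'$ that is homogeneous for all $q$ families.

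No $q$-tile of the derived system contains a singleton from $L$. Indeed, its union together with the other tiles of our tiling would be a larger $q$-tileable set. So the last coordinate vanishes on $K_q(A')$. For each $\eps>0$ the vector $(x,\eps)$ must therefore lie in $K_1(A')\cup\dots\cup K_{q-1}(A')$. This union is closed, so it contains $(x,0)$. That contradicts the choice of $x$ and proves the claim.

By induction, either the number of pieces is bounded, or for some $i<q$ all but boundedly many pieces form an $i$-tileable set in the derived system. Pieces have at most $k$ points, so the lemma follows.
\end{proof}

\section{Ramsey numbers of copies}

We first treat arbitrary $G_1,\dots,G_q$ and prove Theorems~\ref{thm:formula} and~\ref{thm:structure}. We then turn to $r_q(nH)$ for a graph $H$.

\subsection{Asymmetric problem}

We show that a system with no perfect tiling in any family can be replaced by a blow-up of a bounded part of itself that still has none.

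\begin{thm}\label{thm:blowup}
For all $q,k,h$ and every computable increasing function $f$ there is $C$ with the following property. Consider a system on $V$ with $q$ families, tile size $k$ and $h$ labels, in which $V$ is not $i$-tileable for any $i$. Then there are a set $E$, a tuple $Z=(Z_1,\dots,Z_\ell)$ homogeneous over $E$ and a vector $x\in\N^\ell$ such that:
\begin{enumerate}
\item $|E|+\ell\le C$, and each $Z_c$ has at least $f(|E|+\ell)$ points;
\item $E\cup Z[x]$ has the same label vector as $V$;
\item $E\cup Z[x]$ is not $i$-tileable for any $i$.
\end{enumerate}
\end{thm}

The proof has three steps.
\begin{itemize}
\item We cut almost all of $V$ into bounded pieces that are $j$-tileable for every $j$ in a maximal set $J$ of colours. These pieces play the role of ties.
\item Using the tiling lemma, we find an unfolding, with the right total weight on each type, that is far from tileable in every colour outside $J$. This is Claim~\ref{cl:far}.
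\item We show that a tiling of its blow-up in a colour from $J$ would fold back to a tiling of $V$. This is part of Claim~\ref{cl:none}.
\end{itemize}

\begin{proof}
Let $\Phi$ be a computable function with $\Phi(s)\ge s$, to be chosen below. Put $\sigma_0=1$ and $\sigma_{j+1}=\Phi(\sigma_j)$. Call $J\subseteq[q]$ \emph{good} if all but at most $\sigma_{|J|}$ points can be partitioned into pieces of size at most $\sigma_{|J|}$, each of which is $j$-tileable for all $j\in J$. The empty set is good. Fix a maximal good set $J$ and such a partition, and put $s=\sigma_{|J|}$ and $I=[q]\setminus J$.

We call a quantity \emph{bounded} if it is at most a computable function of $s$. This function may depend on $q,k,h,f$, but not on $\Phi$.

Let $t_0$ be the number of possible types and let $m=q+2t_0$. Take $D$, $z_0$ and $k'$ as in Lemma~\ref{lem:fold}, and put $\rho=sDz_0m$. The derived system will always have tile size $k'$, with each piece labelled by its type. For $e\in\N$ we define four numbers in turn.
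\begin{itemize}
\item Consider constraints on non-negative integer vectors $z,y$ of the form
\begin{equation}\label{eq:ip}
W(z)=v+\sum_{a\in\mathcal A}y_a\,a,\qquad z_c\ge z_0\ \ (c\in S),\qquad z_c=0\ \ (c\notin S).
\end{equation}
Here $W$ comes from a tuple with at most $m$ classes, $S$ is a set of classes, $\mathcal A$ is a set of profiles of norm at most $k$, and $v$ is an integer vector with $|v|\le k(e+\rho)$. There are finitely many such problems. Choose $z^*$ so that each solvable one has a solution with $|z|\le z^*$.
\item Put $B_1=Dz^*+3s\big(k+f(e+\rho+3sm)\big)$.
\item Choose $B\ge k'$ so that any $m$ or fewer classes of $B-\rho$ pieces can be shrunk to classes of size $B_1$ that are canonical over a prescribed set of at most $e+\rho$ other points.
\item Choose $b=b(e)$ so that any $m$ or fewer classes of $b$ pieces can be shrunk to classes of size $B$ that are canonical and are homogeneous in the derived system.
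\end{itemize}

Let $E$ initially be the set of points in no piece. While some type that occurs has fewer than $b(|E|)$ pieces, move all its pieces into $E$. This stops after at most $t_0$ steps, so $e=|E|$ is bounded. From now on $z^*,B_1,B,b$ refer to this $e$. If no pieces remain, we take $\ell=0$ and are done. Otherwise $t\ge1$ types remain. Let $\mathbf n\in\N^t$ list their numbers of pieces, each of which is at least $b$.

A \emph{configuration} is a canonical tuple of at most $m$ classes, each of size at least $B$, in which all $t$ types occur. Configurations exist by the choice of $b$. For a configuration $A$ and a vector $z\ge0$, let $\pi(z)\in\R_+^t$ record, for each type, the sum of $Dz_c$ over the classes of that type. Using $\ell_1$-distance, define
\[
d_A(z)=\min_{i\in I}\operatorname{dist}\big(W(z),K_i(A^*)\big),\qquad
\Delta(y)=\max\{d_A(z): A\text{ a configuration},\ z\ge0,\ \pi(z)=y\}.
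\]
Both are infinite if $I$ is empty.

\begin{claim}\label{cl:far}
$\Delta(\mathbf n)>k(e+\rho)+\rho$.
\end{claim}

\begin{proof}
Suppose not. Then $I\neq\emptyset$. The function $\Delta$ is non-negative. It is continuous on $\R_+^t$, because each $d_A$ is Lipschitz and every type occurs in every configuration. Its graph is first-order definable from homogeneous linear inequalities with rational coefficients. By Fourier--Motzkin elimination, $\R_+^t$ is therefore a finite union of rational polyhedral cones on each of which $\Delta$ is linear.

For given $s$ there is a finite computable list of possibilities for $\Delta$. So we may assume that each of these cones has boundedly many generators $g\in\N^t\setminus\{0\}$, that they have bounded norm, and that $1/\Delta(g)$ is bounded whenever $\Delta(g)>0$.

Write $\mathbf n=\sum_g\lambda_gg$ with $\lambda_g\ge0$, using the generators of one such cone. Then $\Delta(\mathbf n)=\sum_g\lambda_g\Delta(g)$, so $\lambda_g$ is bounded whenever $\Delta(g)>0$. The other generators span a cone $P$ on which $\Delta$ vanishes. For each of them, form $\lfloor\lambda_g\rfloor$ disjoint \emph{groups} of pieces with type counts $g$. Only boundedly many pieces are left out.

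We check that the families indexed by $I$ in the derived system form a $(b,P)$-covering system. Suppose $A$ and $z$ witness the contrary. By Lemma~\ref{lem:cara} we may assume that $A$ has at most $q+t$ classes, keeping the total weight of each type. Add a class of $b$ pieces, with weight zero, for each missing type. Shrink to a configuration that is homogeneous in the derived system. The vector $z$ still lies in no $K_i(A)$ with $i\in I$. However, $\pi(z)\in P$, so $d_A(z)=0$. This contradicts Lemma~\ref{lem:fold}(b).

Now apply Lemma~\ref{lem:derived} to this system, with the groups as pieces, and then apply Lemma~\ref{lem:tiling}. For some $i\in I$ we obtain a partition of all but boundedly many points of $V$ into bounded sets, each of which is $i$-tileable and is a union of our original pieces. Choose $\Phi(s)$ to exceed both of these bounds. Then $J\cup\{i\}$ is good, contradicting the maximality of $J$.
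\end{proof}

Take $A$ and $z$ attaining $\Delta(\mathbf n)$. Obtain $z'$ from $z$ by rounding every coordinate down and then replacing those below $z_0$ by $0$. We have $|z-z'|\le z_0m$, so $|W(z)-W(z')|\le\rho$ and $d_A(z')>k(e+\rho)$.

Move into $E$ a set of pieces with type counts $\mathbf n-\pi(z')$, and delete them from $A$. Now $|E|\le e+\rho$. Shrink $A$ to classes of size $B_1$ that are canonical over $E$. Let $Z$ be its unfolding with runs of length $k+f(e+\rho+3sm)$, and let $x=W(z')$. Property 2 holds by construction. Property 1 holds because $e$ is bounded and $s\le\sigma_q$.

\begin{claim}\label{cl:none}
$E\cup Z[x]$ is not $i$-tileable for any $i$.
\end{claim}

\begin{proof}
Suppose it has an $i$-tiling, and let $v$ be the sum of the profiles of the tiles meeting $E$. Then $|v|\le k(e+\rho)$, and $W(z')-v$ is a sum of profiles of $i$-tiles inside $Z$. If $i\in I$, this contradicts $d_A(z')>k(e+\rho)$.

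So $i\in J$. Let $\mathcal A$ be the set of profiles of $i$-tiles inside $Z$, and let $S$ be the support of $z'$. Then \eqref{eq:ip} is solvable, so it has a solution $z''$ with $|z''|\le z^*$. Keeping the tiles that meet $E$, we see that $E\cup Z[W(z'')]$ is $i$-tileable. Since $B_1\ge Dz^*$, Lemma~\ref{lem:fold}(a) shows that the union of $E$ with some pieces is $i$-tileable. Every other piece is $i$-tileable because $i\in J$. Hence $V$ is $i$-tileable, a contradiction.
\end{proof}

This gives property 3 and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Gamma$ be a critical colouring. We build a system whose points are the vertices of $\Gamma$, all with one label, together with one \emph{token} for each component of each $G_i$. A token for a component of $G_i$ isomorphic to $F$ has label $(i,F)$. The $i$-tiles are of two kinds:
\begin{itemize}
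\item a token labelled $(i,F)$ together with the vertex set of a copy of $F$ in colour $i$;
\item any single point that is not a token of $G_i$.
\end{itemize}
The tile size is $k+1$. The set of all points is $i$-tileable exactly when $\Gamma$ contains $G_i$ in colour $i$, so Theorem~\ref{thm:blowup} applies.

If $f$ grows fast enough, Lemma~\ref{lem:ramsey} lets us shrink the sets $Z_c$ that consist of vertices to size $\max(u,k+1)$, so that the colour of an edge within $E\cup\bigcup_c Z_c$ depends only on its intersection with $E$ and its profile. Let $\Gamma'$ be the colouring obtained by keeping the vertices in $E$ and replacing each such $Z_c$ by $x_c$ vertices. It is a blow-up of a template with at most $C$ parts, each vertex of $E$ being a part on its own.

By property 2, the colouring $\Gamma'$ has as many vertices as $\Gamma$, and $E\cup Z[x]$ has the original number of tokens of each label. Any set of at most $k$ vertices of $\Gamma'$ is coloured in the same way as a set in $\Gamma$ with the same intersection with $E$ and the same profile. So the system built from $\Gamma'$ is $E\cup Z[x]$. By property 3, the colouring $\Gamma'$ is critical.
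\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For a template $\tau$, let $\mathcal A_{ia}$ be the finite set of profiles of copies of $F_a$ in colour $i$ in blow-ups of $\tau$. Then $\tau[x]$ contains $\bigsqcup_an_{ia}F_a$ in colour $i$ if and only if there are $y_{a,w}\in\N$, indexed by $w\in\mathcal A_{ia}$, with
\[
\sum_{w}y_{a,w}=n_{ia}\ \text{ for all }a,\qquad \sum_{a,w}y_{a,w}\,w\le x .
\]
By Theorem~\ref{thm:structure}, the Ramsey number is the least $N$ such that every blow-up with $N$ vertices of a template with at most $M(q,u,k)$ parts satisfies this for some $i$. There are finitely many such templates, so this defines the Ramsey number as a function of $(n_{ia})$ in Presburger arithmetic.

A function definable in Presburger arithmetic is affine over $\mathbb Q$ on each part of a finite partition defined by linear inequalities and congruences \cite{GS,Clu}. Since the theory is decidable, such a description can be computed.

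For $nH$ the multiplicities are fixed multiples of $n$. So for some $p$, the function $r_q(nH)$ is eventually affine on each residue class modulo $p$. The slopes agree because $r_q(nH)$ is non-decreasing.
\end{proof}

For acyclic digraphs $G_i$, let $\Gamma$ instead be a largest $q$-coloured tournament with no $G_i$ in colour $i$, and build the same system. Order the vertices so that the sets $Z_c$ come one after another. In applying Lemma~\ref{lem:ramsey}, record both the colour of each arc and whether it points forwards. Each $Z_c$ of vertices then becomes a monochromatic transitive tournament, and all arcs between two parts have the same colour and direction. With this meaning of blow-up, both proofs are otherwise unchanged.

\subsection{Symmetric problem}

Fix $q$ and a $k$-vertex graph $H$ without isolated vertices. In this subsection all templates are for graphs, and implicit constants depend only on $q$. For a colouring $\Gamma$, let $\nu_i(\Gamma)$ be the largest number of disjoint copies of $H$ in colour $i$, and put $\nu(\Gamma)=\max_i\nu_i(\Gamma)$.

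We begin by identifying $\beta$; compare \cite{LTWY}. For a template $\tau$, let $\mathcal A_i$ be the set of profiles of copies of $H$ in colour $i$ in its blow-ups. For real $x\ge0$, linear programming duality gives
\[
\nu_i^*(\tau,x):=\max\Big\{|y|: y\ge0,\ \sum_{a\in\mathcal A_i}y_a\,a\le x\Big\}
=\min\big\{\langle w,x\rangle: w\ge0,\ \langle w,a\rangle\ge1\text{ for all }a\in\mathcal A_i\big\}.
\]
We call a feasible $w$ an \emph{$i$-cover}. Let $\beta(\tau)$ be the maximum of $|x|$ subject to $\nu^*_i(\tau,x)\le1$ for all $i$. Each part is a monochromatic clique, so $k\le\beta(\tau)\le qk$. Let $\beta$ be the supremum of $\beta(\tau)$ over all templates. Applying Lemma~\ref{lem:cara} to the functionals $|x|$ and $\langle w_i,x\rangle$, where $w_i$ is an optimal $i$-cover, shows that $\beta$ is attained by a template with at most $q+1$ parts. We call such templates \emph{optimal}.

\begin{prop}\label{prop:lp}
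Let $\tau$ have at most $q+1$ parts. If $\tau$ is not optimal, then $\beta(\tau)\le\beta-k^{-O(1)}$. If $\tau$ is optimal, there are a positive integer $p_\tau\le k^{O(1)}$ and an integer vector $x_\tau$ with $|x_\tau|=\beta p_\tau$ such that
\[
\nu_i(\tau[x_\tau])=\nu_i^*(\tau,x_\tau)=p_\tau\quad\text{for every colour }i.
\]
\end{prop}

\begin{proof}
The region defining $\beta(\tau)$ is the union of the polytopes $\{x\ge0:\langle w_i,x\rangle\le1\text{ for all }i\}$, where $w_i$ ranges over the vertices of the polyhedron of $i$-covers. The dimension is at most $q+1$. By Cramer's rule, the $w_i$, some maximiser $x$, and optimal vectors $y$ for this $x$ all have denominators $k^{O(1)}$. This gives the first assertion.

Let $\tau$ be optimal and suppose that $\nu_i^*(\tau,x)<1$ for some $i$. Add a part of small weight $\eps$, and give all edges meeting it colour $i$. This raises $\nu_i^*$ by at most $\eps$. It does not affect the other colours, since $H$ has no isolated vertices. That contradicts the definition of $\beta$. So $\nu_i^*(\tau,x)=1$ for all $i$, and it remains to clear denominators.
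\end{proof}

For optimal $\tau$, a copy of $\tau[x_\tau]$ is a \emph{tie} of \emph{value} $p_\tau$. Call $\Gamma$ \emph{near-critical} if $|\Gamma|\ge\beta\nu(\Gamma)-q-1$. Rounding down the weights $(n-1)x_\tau/p_\tau$ gives a colouring with no monochromatic $nH$. Hence
\begin{equation}\label{eq:lower}
r_q(nH)-1\ge\beta(n-1)-q-1,
\end{equation}
and critical colourings are near-critical. Deleting a tie of value $p$ removes $\beta p$ vertices and lowers $\nu$ by at least $p$. So it leaves a near-critical colouring near-critical.

\begin{lem}\label{lem:classes}
There is $R=2^{k^{O(1)}}$ such that every near-critical colouring on $N\ge R$ vertices contains $m\le q+1$ disjoint sets, each of size at least $N/R$, with the following property. If a copy of $\tau[k,\dots,k]$ has one part in each of these sets, then $\tau$ is optimal.
\end{lem}

\begin{proof}
Let $\eps=k^{-O(1)}$ be small, with $1/\eps$ an integer, and put $M=\lfloor e^{-C_0k/\eps}N\rfloor$. Let $\mathcal H_i$ be the $k$-graph of vertex sets of copies of $H$ in colour $i$. We have $\nu(\mathcal H_i)/N\le1/\beta+\eps$. By Lemma~\ref{lem:sample}, some set $U$ of size $M$ has $\nu^*(\mathcal H_i[U])\le(1/\beta+5\eps)M$ for all $i$.

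Take minimum fractional vertex covers $w_i:U\to[0,1]$ of the $\mathcal H_i[U]$, and round their values up to multiples of $\eps$. This splits $U$ into at most $h=(1+1/\eps)^q$ cells on which all the $w_i$ are constant. Discard the cells smaller than $\eps M/h$. By Lemma~\ref{lem:cara}, there are weights $x$ on at most $q+1$ of the remaining cells with
\[
|x|\ge(1-\eps)M\qquad\text{and}\qquad\langle w_i,x\rangle\le(1/\beta+6\eps)M\ \text{ for all }i.
\]
These cells are our sets. If they contain the parts of a copy of $\tau[k,\dots,k]$, then each $w_i$ is an $i$-cover for $\tau$. So $\beta(\tau)\ge(1-\eps)/(1/\beta+6\eps)\ge\beta-7\eps\beta^2$. By Proposition~\ref{prop:lp}, $\tau$ is optimal if $\eps$ is small enough.
\end{proof}

Let $p^*$ be the largest $p_\tau$ and put $K=qkp^*$, so that every tie has at most $K$ vertices. Apply Lemma~\ref{lem:box} to the sets from Lemma~\ref{lem:classes}, with $B=K$ and $\gamma=q^{-m^2}$. Take $\cF$ to be the set of tuples with the most common colouring. We obtain a copy of $\tau[K,\dots,K]$ with $\tau$ optimal. Thus there is $N_0=2^{k^{O(1)}}$ such that every near-critical colouring on at least $N_0$ vertices contains a tie.

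As in \cite{BS}, we will remove ties until a small set $E$ remains and then replace them by one large blow-up. With more than two colours, the colours between $E$ and the blow-up are no longer forced. We choose them so that every small subset of $E$ is joined in the same way to many ties that were reserved in advance.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put
\[
N_1=N_0+p^*K,\qquad T=\big(2(q+1)K+1\big)^{q+1},\qquad s=kT,\qquad B=TK.
\]
Let $n_0=2^{k^C}$ with $C$ large, let $n\ge n_0$, and let $\Gamma$ be a critical colouring for $nH$. Write $N=r_q(nH)-1$ for its order.

Apply Lemma~\ref{lem:classes}, and then Lemma~\ref{lem:box} with $\gamma=\frac12q^{-m(m+s)}N_1^{-s}$. We get sets $X_1,\dots,X_m$ of size at least $N2^{-k^{O(1)}}$, colours $c_j$ and a number $\gamma'\ge2^{-k^{O(1)}}$. Let $\cF_0\subseteq\prod_j X_j$ consist of the tuples with the most common colouring, so its density is at least $q^{-m^2}$. This colouring, with colour $c_j$ inside part $j$, defines a template $\tau$. The two lemmas show that $\tau$ is optimal. Write $p=p_\tau$ and $x=x_\tau$.

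For a non-empty set $Y$ of at most $s$ vertices and a map $\phi:Y\times[m]\to[q]$, let $\cF(Y,\phi)$ be the set of $(a_1,\dots,a_m)\in\cF_0$ that avoid $Y$ and for which each edge $va_j$ with $v\in Y$ has colour $\phi(v,j)$. Call $(Y,\phi)$ \emph{popular} if this set has density at least $\gamma$ in $\prod_j X_j$. A copy of $\tau[Tx]$ disjoint from $Y$ \emph{suits} $(Y,\phi)$ if each $v\in Y$ is joined to the whole of its $j$-th part in colour $\phi(v,j)$, for every $j$.

\begin{claim}\label{cl:reserve}
There is a family of disjoint copies of $\tau[Tx]$ in $\Gamma$ such that every popular pair is suited by at least $N_1$ of them.
\end{claim}

\begin{proof}
Sample $L=\lfloor N^{1/3}\rfloor$ independent tuples $(Q_1,\dots,Q_m)$ as in Lemma~\ref{lem:box}. The probability that some vertex is sampled twice is at most $m(LB)^2/\min_j|X_j|<1/2$. For a given popular pair, each sample contains a suiting copy on the first $Tx_j$ vertices of the $Q_j$ with probability at least $\gamma'$.

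If $C$ is large, then $\gamma'L/2\ge N_1$. By Chernoff's inequality, the probability that some popular pair has fewer than $N_1$ suiting copies is at most $(1+Nq^m)^se^{-\gamma'L/8}<1/2$.
\end{proof}

Each of these reserved copies is a union of $T$ ties of value $p$. Remove them, and then remove further ties until fewer than $N_0$ vertices remain. Any $p$ integers have a non-empty subcollection whose sum is divisible by $p$. So by putting back fewer than $p$ of the further ties, we can make the total value removed equal to $t_0p$ for an integer $t_0$. Let $E$ be the set of remaining vertices. Then $|E|\le N_1$ and $N=|E|+\beta t_0p$.

Choose $(a_1,\dots,a_m)\in\cF_0$ uniformly at random. It meets $E$ with probability at most $q^{m^2}mN_1/\min_j|X_j|<1/2$. It lies in $\cF(Y,\phi)$ for some unpopular pair with $Y\subseteq E$ with probability at most $N_1^sq^{ms}\gamma q^{m^2}=1/2$. Fix a tuple for which neither happens.

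For $v\in E$, let $\phi(v,j)$ be the colour of $va_j$. For $t\in\N$, let $\Gamma_t$ consist of $E$, coloured as in $\Gamma$, and a copy of $\tau[tx]$, with each $v\in E$ joined to the $j$-th part in colour $\phi(v,j)$.

\begin{claim}\label{cl:pump}
$\nu_i(\Gamma_t)\le\nu_i(\Gamma)+(t-t_0)p$ for all $i$ and $t$.
\end{claim}

\begin{proof}
Take $\nu_i(\Gamma_t)$ disjoint copies of $H$ in colour $i$. List their profiles in the blow-up, a unit vector for each unused vertex of the blow-up, and $t$ copies of $-x$. These integer vectors sum to zero and have maximum norm at most $K$.

By the Steinitz lemma, in the form proved in \cite{GSe}, any zero-sum collection of vectors of norm at most $K$ in $\R^m$ can be ordered so that all partial sums have norm at most $mK$. If our collection has more than $T$ members, then two partial sums coincide and it splits into two smaller zero-sum collections. Repeating this, we divide it into zero-sum \emph{batches} of at most $T$ vectors each.

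Each batch corresponds to a set of copies of $H$ lying in $Y\cup\tau[t'x]$, where $Y\subseteq E$, $|Y|\le s$ and $t'\le T$. The sets $Y$ are disjoint and the numbers $t'$ sum to $t$. Let $t_1$ be the sum of $t'$ over the batches with $Y\ne\emptyset$. The other batches contain at most $(t-t_1)p$ copies in total, because $\nu_i^*(\tau,x)=p$.

At most $N_1$ batches have $Y\neq\emptyset$, and for each of them the pair $(Y,\phi|_{Y\times[m]})$ is popular. By Claim~\ref{cl:reserve}, we can assign distinct suiting reserved copies to them. We reproduce each such batch in $\Gamma$, using $Y$ and $t'$ of the $T$ ties in its reserved copy. The removed ties that are not used in this way supply $(t_0-t_1)p$ more copies of $H$ in colour $i$. Therefore $\nu_i(\Gamma)\ge\nu_i(\Gamma_t)-(t-t_1)p+(t_0-t_1)p$.
\end{proof}

Write $c(n)=r_q(nH)-\beta n$. By \eqref{eq:lower} we have $n-t_0p\le N_1+q+2\le n_0$. So every $n'\ge n_0$ with $n'\equiv n\pmod p$ has the form $n+(t-t_0)p$ for some $t\in\N$. By Claim~\ref{cl:pump}, the colouring $\Gamma_t$ has no monochromatic $n'H$. It has $N+\beta(n'-n)$ vertices, so $c(n')\ge c(n)$.

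Finally, let $n,n'\ge n_0$ be congruent modulo the least common multiple of all the $p_\tau$. The argument above applies to them in both directions, and so $c(n)=c(n')$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:threshold} does not quite match the threshold $2^{O(k)}$ known for two colours, and we do not know whether $2^{O_q(k)}$ copies always suffice. One obstacle is the choice of colours between $E$ and the blow-up. This choice has to work for every $k$-subset of an exponentially large set, so a union bound loses a factor $2^{\Omega(k^2)}$.

The function $M$ in Theorem~\ref{thm:structure} is at least $(r_q(K^{(u)}_k)-1)/k$, since every part of a blow-up is a monochromatic clique. Our upper bound is far larger, because each step of the induction applies Ramsey's theorem to a system with larger tiles. It would be interesting to know whether a tower whose height depends only on $u$ is enough.

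Theorem~\ref{thm:formula} reduces each instance to a finite computation, but it gives no closed expression for the slope or the period. It is natural to ask for such expressions for bipartite graphs, and for a description of the hypergraphs $H$ for which the periodic term is constant.

\end{document}
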